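\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Navier--Stokes equations with degenerate viscosity]{Global solvability of the inhomogeneous Navier--Stokes equations with degenerate viscosity and compactly supported density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inhomogeneous incompressible Navier--Stokes equations in two and three dimensions when the viscosity vanishes together with the density. The initial density has compact support, may be arbitrarily large, and vanishes like a power of the distance to a $C^{1,\gamma}$ surface. We prove local existence and uniqueness when $\sqrt{\mu(\rho_0)}\,\nabla u_0\in L^2$. If this norm is small and the momentum and angular momentum are zero, the solution is global, it decays exponentially, and the vacuum boundary keeps its regularity. For $\mu=\rho^\alpha$ and $\rho_0\sim\dist^\beta$ in three dimensions, the result covers the whole subcritical range $\beta(3\alpha-2)<1$, hence every $\beta$ when $\alpha\le 2/3$.

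\smallskip
AMS: 35Q30, 35R35, 35J70, 76D03
\end{abstract}

\maketitle

\section{Introduction}

An incompressible viscous fluid of variable density, surrounded by vacuum in $\R^N$ ($N=2,3$), is governed by
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)-\dv(2\mu(\rho)Du)+\nabla P=0,\\
&\dv u=0\ \text{ in }\{\rho>0\},\qquad P=0\ \text{ in }\{\rho=0\},\\
&\rho|_{t=0}=\rho_0,\qquad \rho u|_{t=0}=\rho_0u_0 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $P$, and $Du=\frac12(\nabla u+(\nabla u)^T)$. This paper concerns \emph{degenerate} viscosities,
\begin{equation}\label{mu}
\mu\in C[0,\infty),\qquad \mu(0)=0,\qquad \mu>0\ \text{ on }(0,\infty).
\end{equation}
The main example is $\mu(\rho)=\rho^\alpha$ with $\alpha>0$.

For constant viscosity and positive density, the theory goes back to Kazhikhov \cite{Ka} and Ladyzhenskaya--Solonnikov \cite{LS}. Simon \cite{Si} admitted vacuum for weak solutions. Global unique solutions with vacuum were later obtained by Craig--Huang--Wang \cite{CHW}, and by Danchin--Mucha \cite{DM1} for merely bounded densities.

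When $\mu$ depends on $\rho$ and has a positive lower bound, Lions \cite{Li} constructed global weak solutions. Desjardins \cite{De} improved their regularity in 2D for nearly constant $\mu$; see \cite{FLW,PW} for recent work in that direction. Cho--Kim \cite{CK} found local strong solutions. Huang--Wang \cite{HW} and Zhang \cite{Zh} showed that these are global for small velocity, with no restriction on the size of the density.

\begin{theorem}[\cite{HW}]\label{thm:HW}
Let $\Omega\subset\R^3$ be smooth and bounded, and impose $u=0$ on $\partial\Omega$ and $\dv u=0$ in all of $\Omega$. Let $\mu\in C^1[0,\infty)$ with $\mu\ge\underline\mu>0$, and let $0\le\rho_0\in W^{1,q}$, $3<q<\infty$. Let $u_0\in H^1_0\cap H^2$ be solenoidal, with $-\dv(2\mu(\rho_0)Du_0)+\nabla P_0\in\sqrt{\rho_0}\,L^2$ for some $P_0\in H^1$. If $\|\nabla u_0\|_{L^2}$ is small in terms of $\Omega$, $q$, $\sup\rho_0$, the bounds of $\mu$ and $\|\nabla\mu(\rho_0)\|_{L^q}$, then the strong solution exists for all time.
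\end{theorem}

This was carried over to $\R^3$ by He--Li--L\"u \cite{HLL}, to critical spaces by Niu--Wang \cite{NW}, and to planar viscosities with large jumps by Liao--Zimmermann \cite{LZ}.

In all these works the viscosity is bounded away from zero. The threshold in \cite{HW} tends to zero with $\underline\mu$, so \eqref{mu} cannot be reached by a limit. The result of Huang--Li--Zhang \cite{HLZ} for $\mu=\rho^\alpha$ concerns densities far from vacuum. In the free surface problem of Solonnikov \cite{So} and Shibata \cite{Sh}, the density and the viscosity stay positive up to the surface. For compressible flow, degenerate viscosity with vacuum has been studied at length, see for instance \cite{XZ,LWX,CZZ}. For the incompressible problem \eqref{ns}--\eqref{mu} with a density that goes continuously to zero, we know of no existence theorem, even locally in time. We prove here both a local and a global one.

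Let $\Omega\subset\R^N$ be a bounded connected $C^{1,\gamma}$ domain, $0<\gamma<1$. Let $\ell\in C^{1,\gamma}(\overline\Omega)$ be positive in $\Omega$, with $\ell=0$ and $\nabla\ell\ne0$ on $\partial\Omega$. We assume that $\rho_0=0$ outside $\Omega$ and that in $\Omega$
\begin{equation}\label{data}
w:=\mu(\rho_0)=m\,\ell^{a},\qquad \kappa^{-1}\ell^b\le\rho_0\le\kappa\,\ell^b .
\end{equation}
Here $a,b,\kappa>0$, and $m\in C^\gamma(\overline\Omega)$ is strictly positive. The exponents are to satisfy
\begin{equation}\label{ab}
3a-2b<4-N,\qquad N(a-b)<1 .
\end{equation}
The second inequality is automatic if $N=3$ or $a\le b$. After decreasing $\gamma$ we may, and do, assume that
\begin{equation}\label{gamma}
\gamma+\Big(\frac{3a}2-b\Big)_+<2-\frac N2,\qquad \gamma+N(a-b)<1 .
\end{equation}

Since the support of $\rho$ moves, we use Lagrangian coordinates. Let $L^2_\rho$ and $L^2_w$ be the $L^2$ spaces on $\Omega$ with weights $\rho_0$ and $w$, with scalar products $(\cdot,\cdot)_\rho$ and $(\cdot,\cdot)_w$. Put
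\[
V=\{\phi\in H^1_{loc}(\Omega;\R^N):\ \|\phi\|_V^2=\|\phi\|_w^2+\|\nabla\phi\|_w^2<\infty\}.
\]
We write $(\nabla\phi)_{ij}=\partial_j\phi_i$. For a matrix field $A$ we set $\nabla_A\phi=(\nabla\phi)A$, and denote its symmetric part by $D_A\phi$ and its trace by $\dv_A\phi$. A \emph{regular solution} on $[0,T]$ is a pair $(v,Q)$ with
\[
v\in L^\infty(0,T;V)\cap L^1(0,T;C^1(\overline\Omega)),\quad v_t\in L^2(0,T;L^2_\rho),\quad Q\in L^2(0,T;L^2_w)
\]
and $v(0)=u_0$, such that $X(t)=\id+\int_0^tv\,ds$ is injective on $\overline\Omega$ and, with $A=\adj\nabla X$, for a.e.\ $t$,
\begin{equation}\label{lag}
(v_t,\phi)_\rho+(2D_Av-QI,\nabla_A\phi)_w=0\quad\text{for all }\phi\in V,\qquad \dv_Av=0 .
\end{equation}
Then $\det\nabla X=1$ and $A=(\nabla X)^{-1}$. Define
\[
\Omega_t=X(t,\Omega),\qquad (\rho,u,P)=(\rho_0,\,v,\,wQ)\circ X^{-1}\ \text{ in }\Omega_t,\qquad \rho=P=0\ \text{ elsewhere}.
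\]
Since $C^1(\overline\Omega)$ is dense in $V$, \eqref{lag} says exactly that \eqref{ns} holds in the sense of distributions in the whole of $\R^N$. Our result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{mu}--\eqref{gamma}, and let $u_0\in V$ with $\dv u_0=0$.

{\rm(1)} There is $T_*>0$ such that \eqref{ns} has a unique regular solution on $[0,T_*]$. It satisfies
\[
\int_0^{T_*}\big(\|v\|_{C^{1,\gamma}}+\|Q\|_{C^\gamma}+t\|v_t\|_V^2\big)\,dt<\infty .
\]

{\rm(2)} There are $\epsilon_0,\sigma,C>0$, depending only on the quantities in \eqref{data}--\eqref{gamma}, with the following property. If
\begin{equation}\label{mom}
\int\rho_0u_0\,dx=0,\qquad\int\rho_0\,x\wedge u_0\,dx=0
\end{equation}
and $\epsilon:=\|\sqrt{\mu(\rho_0)}\,\nabla u_0\|_{L^2}\le\epsilon_0$, then the solution is global and unique, and
\begin{gather}
\sup_{t\ge0}e^{2\sigma t}\|v\|_V^2+\int_0^\infty e^{2\sigma t}\big(\|v_t\|_\rho^2+\min\{t,1\}\|v_t\|_V^2\big)\,dt\le C\epsilon^2,\label{est1}\\
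\int_0^\infty e^{\sigma t/2}\big(\|v\|_{C^{1,\gamma}}+\|Q\|_{C^\gamma}\big)\,dt\le C\epsilon .\label{est2}
\end{gather}
In particular, $X(t)$ converges exponentially in $C^{1,\gamma}(\overline\Omega)$ as $t\to\infty$.

In both cases $\partial\Omega_t$ is of class $C^{1,\gamma}$, and $\rho$ is comparable to $\dist(\cdot,\partial\Omega_t)^b$ in $\Omega_t$, uniformly in time. Moreover $\big(2Du-\frac{P}{\mu(\rho)}I\big)n=0$ on $\partial\Omega_t$ for a.e.\ $t$, where $n$ is the normal.
\end{theorem}

The main idea comes from Huang--Wang \cite{HW}. One assumes that the transported viscosity has not lost its regularity, so that a Stokes estimate with variable viscosity applies. Time-weighted energy estimates in the manner of Hoff \cite{Ho} then give a small bound for $\int\|\nabla u\|_{L^\infty}dt$, independent of time, and this bound recovers the assumption.

Two ingredients of \cite{HW} are missing under \eqref{mu}. The first is the Stokes estimate, which there is a perturbation of the constant coefficient one. This is impossible here, because $\nabla\mu/\mu$ is of order $1/\dist$. We prove instead a Schauder estimate for $(\nabla u,P/\mu)$ up to the vacuum boundary (Lemma \ref{lem:stokes}). Scalar equations with such weights are treated in \cite{STV,DP}, and we combine the approach used for them with the method of Giaquinta--Modica \cite{GM}.

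The second is a local existence theory. We therefore carry out the weighted estimates on a time discretization. It is of symplectic Euler type, and so conserves angular momentum exactly (cf.\ \cite{HLW}). The time derivative of the pressure is removed by a summation by parts, as is done for the effective flux in \cite{DM2}. The uniqueness proof adapts the Lagrangian argument of \cite{DM1}.

\begin{remark}
For $\mu=\rho^\alpha$ and $\rho_0=\ell^\beta$ we have $a=\alpha\beta$ and $b=\beta$. In 3D, \eqref{ab} reads $\beta(3\alpha-2)<1$. Thus every $\alpha>0$ is covered for suitable $\beta$, and every $\beta>0$ is covered if $\alpha\le2/3$. In 2D, the case $\mu=\rho$ is covered for $\beta<2$.
\end{remark}

\begin{remark}
In a half-space with $\rho=x_N^b$ and $\mu=x_N^a$, the system is invariant under $u\mapsto\lambda^{1+b-a}u(\lambda x,\lambda^{2+b-a}t)$. This multiplies $\int\mu|\nabla u_0|^2$ by $\lambda^{4-N+2b-3a}$. So the first inequality in \eqref{ab} says precisely that $V$ is subcritical at the vacuum boundary. We prove nothing outside \eqref{ab}. In particular, the critical case $N=3$, $\alpha=\beta=1$ is not covered.
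\end{remark}

\begin{remark}
Both integrals in \eqref{mom} are conserved, so \eqref{mom} is necessary for the decay in \eqref{est1}. Some hypothesis on the shape of the vacuum set should also be expected. Already the scalar equation $\dv(|x|^a\nabla f)=0$ has the non-Lipschitz solution $|x|^{\lambda-1}x_1$, where $\lambda\in(0,1)$ solves $\lambda(\lambda+N-2+a)=N-1$.
\end{remark}

Section 2 contains the weighted inequalities and the estimate for the degenerate Stokes system. Theorem \ref{thm:main} is proved in Section 3.

\section{Preliminaries}

Unless stated otherwise, $C$ depends only on $N,\Omega,\ell,m,a,b,\kappa,\gamma$. We put $p=N/(1-\gamma)$ and write $y=(y',y_N)$.

Given a point of $\partial\Omega$, move it to the origin by a rigid motion so that the inner normal is $e_N$. Then
\[
\Phi(x)=\big(x',\ \ell(x)/|\nabla\ell(0)|\big)
\]
is a $C^{1,\gamma}$ chart with $\nabla\Phi(0)=I$, in which $\ell$ is a multiple of $y_N$. Shifting inwards in such charts and mollifying shows that $C^1(\overline\Omega)$ is dense in $V$.

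Following \cite{Sm,Bo}, let $k(x)=\vartheta(x/|x|)\,x/|x|^N$. Here $\vartheta$ is smooth on the sphere, has integral one, and is supported in $\{|x'|<-x_N/2\}$. Then $\dv k$ is the Dirac mass, and $g\mapsto\nabla k*g$ is bounded on $L^q$, $1<q<\infty$, by the Calder\'on--Zygmund theorem. The value $(k*g)(x)$ depends only on $g$ in the cone
\[
\Gamma_x=\{y:\ |y'-x'|\le (y_N-x_N)/2\}.
\]

\begin{lemma}\label{lem:sob}
Let $2\le q<\infty$, $s>-1/q$ and $(\frac a2-s)_++N(\frac12-\frac1q)<1$. Then
\begin{equation}\label{sob}
\|\ell^s\phi\|_{L^q}\le C(q,s)\|\phi\|_V .
\end{equation}
In particular, $V$ embeds continuously in $L^2_\rho$ and compactly in $L^2_w$. Moreover, with $\|\phi\|_Z=\|\ell^{(2b-a)/4}\phi\|_{L^4}$, there is $\theta\in(0,1)$ such that
\begin{equation}\label{GN}
\|\rho_0\phi/w\|_{L^p}+\|\phi\|_Z\le C\|\phi\|_\rho^{1-\theta}\|\phi\|_V^\theta .
\end{equation}
\end{lemma}

\begin{proof}
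Away from the boundary \eqref{sob} is Sobolev's inequality. So we may assume that $\phi$ lives on the unit half-ball and $\ell=y_N$. Let $G=y_N^{a/2}|\nabla\phi|$, extended by zero. We have $\phi=\sum_ik_i*\partial_i\phi$, and $y_N\ge x_N+|x-y|/2$ for $y\in\Gamma_x$. Hence
\[
|\phi(x)|\le C\sum_r r^{1-N}(x_N+r)^{-a/2}\int_{B(x,r)}G,
\]
where $r$ runs over the dyadic numbers $r\le2$. Divide the half-space into cubes $R$ of side $r$. For $x\in R$ the last integral is at most $Cr^{N/2}\|G\|_{L^2(3R)}$. Since $sq>-1$, the cubes that meet the half-ball satisfy
\[
\|x_N^s(x_N+r)^{-a/2}\|_{L^q(R)}\le Cr^{N/q-(a/2-s)_+}.
\]
As $q\ge2$, the term of index $r$ contributes at most $Cr^{1-N/2+N/q-(a/2-s)_+}\|G\|_{L^2}$ to $\|x_N^s\phi\|_{L^q}$. The exponent is positive, and \eqref{sob} follows.

The pair $(q,s)=(2,b/2)$ gives $V\subset L^2_\rho$. The pair $(2,(a-1)/2)$ and Rellich's theorem give the compact embedding. By \eqref{ab} and \eqref{gamma}, the pairs $(p,b-a)$ and $(4,(2b-a)/4)$ are admissible too. For either of them, define $(q_1,s_1)$ by
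\[
\frac1q=\frac{1-\theta}2+\frac\theta{q_1},\qquad s=(1-\theta)\frac b2+\theta s_1 .
\]
This pair is admissible when $\theta$ is close to $1$, and H\"older's inequality gives \eqref{GN}.
\end{proof}

Weighted inequalities of the next type are known, see \cite{ADL}. We include a short proof, since we also need \eqref{Bdiv}.

\begin{lemma}\label{lem:korn}
{\rm(1)} For $\phi\in V$,
\begin{equation}\label{korn}
\|\phi\|_V\le C\Big(\|D\phi\|_w+\Big|\int\rho_0\phi\Big|+\Big|\int\rho_0\,x\wedge\phi\Big|\Big).
\end{equation}

{\rm(2)} There is a bounded linear operator $\cB:L^2_w\to V$ with $\dv\cB g=g$, such that $\cB\dv$ extends to an operator on vector fields satisfying
\begin{equation}\label{Bdiv}
\|\ell^s\cB\dv R\|_{L^q}\le C(q,s)\|\ell^sR\|_{L^q},\qquad 1<q<\infty,\ s>0 .
\end{equation}
\end{lemma}

\begin{proof}
(1) For fields with bounded support, Korn's inequality in a half-space gives $\int_{y_N>t}|\nabla\phi|^2\le C\int_{y_N>t}|D\phi|^2$ for all $t>0$. Multiplying by $at^{a-1}$ and integrating in $t$, we get
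\begin{equation}\label{flatkorn}
\int_{y_N>0}y_N^a|\nabla\phi|^2\le C\int_{y_N>0}y_N^a|D\phi|^2 .
\end{equation}
Now use a partition of unity and charts so small that the errors due to $\nabla\Phi-I$ are absorbed. This gives $\|\phi\|_V\le C(\|D\phi\|_w+\|\phi\|_w)$. A rigid motion for which both integrals in \eqref{korn} vanish is zero. So \eqref{korn} follows from the compact embedding by the usual contradiction argument.

(2) Take a partition of unity with $\chi_0\in C_c^\infty(\Omega)$ and $\chi_i\in C_c^\infty(B(x_i,r))$, $x_i\in\partial\Omega$, for $i\ge1$. Let $k^i$ be $k$ rotated so that the cones open along the inner normal at $x_i$. If $r$ is small, $\ell$ increases along the directions of these cones in $\Omega\cap B(x_i,4r)$. On that set, $\cB_ig=k^i*(\chi_ig)$ vanishes outside $B(x_i,3r)$, and we extend it by zero to $\Omega$. Put
\[
\cB g=\nabla\Delta^{-1}(\chi_0g)+\sum_{i\ge1}\cB_ig ,
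\]
where $\Delta^{-1}$ is the Newtonian potential. Then $\dv\cB g=g$. The first term satisfies the required bounds, since the weights are bounded, and bounded below on the support of $\chi_0$.

For $i\ge1$, the values of $\cB_ig$ on $\{\ell>t\}$ depend only on $g$ on $\{\ell>t\}$. The same is true of
\[
\cB_i\dv R=k^i*\dv(\chi_iR)-k^i*(R\cdot\nabla\chi_i).
\]
Hence $\cB_i$, $\nabla\cB_i$ and $\cB_i\dv$ are bounded on $L^q(\{\ell>t\})$, uniformly in $t>0$. Integration in $t$ against a power of $t$ gives the weighted bounds.
\end{proof}

We use the standard theorem on saddle point problems \cite[Ch.~I, \S4]{GR}. If the bilinear form is bounded and coercive and the constraint operator has a bounded right inverse, then the problem has a unique solution, bounded by the data.

For a pair $(v,Q)$ we write $U=(\nabla v,Q)$ and $S(U)=2Dv-QI$. We begin with a flat boundary. Let
\[
K_r=\{y:\ y_N>0,\ y_N+|y'|<r\},\qquad L_r=L^2(K_r;\,y_N^a\,dy).
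\]
Let $V_r$ be the space of $\phi\in H^1_{loc}(\R^N_+)$ that vanish outside $K_r$ and have $\nabla\phi\in L_r$, with norm $\|\nabla\phi\|_{L_r}$. No condition is imposed on $\{y_N=0\}$. Vertical integration gives $\|\phi\|_{L_r}\le Cr\|\nabla\phi\|_{L_r}$.

If $x\in\R^N_+\setminus K_r$, then $\Gamma_x$ misses $K_r$. So, as in the last proof, $g\mapsto k*g$ is a bounded right inverse of $\dv:V_r\to L_r$. Together with \eqref{flatkorn}, this shows that for $\Lambda\in V_r^*$ and $g\in L_r$ the problem
\begin{equation}\label{flat}
\int y_N^a\,S(U):\nabla\phi=\Lambda(\phi)\quad\text{for all }\phi\in V_r,\qquad\dv v=g\ \text{ in }K_r
\end{equation}
has a unique solution in $V_r\times L_r$. With $C$ independent of $r$,
\begin{equation}\label{flatest}
\|U\|_{L_r}\le C\big(\|\Lambda\|_{V_r^*}+\|g\|_{L_r}\big).
\end{equation}

\begin{lemma}\label{lem:flat}
Let $v\in H^1_{loc}(K_1)$ and $U=(\nabla v,Q)\in L_1$ satisfy \eqref{flat} with $r=1$, $\Lambda=0$ and $g=0$. Then $\|U\|_{C^{0,1}(\overline{K}_{1/8})}\le C\|U\|_{L_1}$, and $S(U)e_N=0$ on $\overline K_{1/8}\cap\{y_N=0\}$.
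\end{lemma}

\begin{proof}
Let $\|U\|_{L_1}=1$ and write $S=S(U)$. After subtracting a constant, the $L^2(y_N^a\,dy)$ norm of $v$ on $\{|y'|<\frac12,\ 0<y_N<\frac12\}$ is at most $C$. This follows by vertical integration from the upper half of that cylinder. Let $\zeta$ be a smooth cut-off supported in $\{|y'|<\frac12,\ |y_N|<\frac12\}$. Then $(\zeta v,\zeta Q)$ solves \eqref{flat} with
\[
\Lambda(\phi)=\int y_N^a\big[(v\otimes\nabla\zeta+\nabla\zeta\otimes v):\nabla\phi-(S\nabla\zeta)\cdot\phi\big],\qquad g=v\cdot\nabla\zeta .
\]
The tangential difference quotients of $\Lambda$ and $g$ are bounded in $V_1^*$ and $L_1$. By \eqref{flatest}, $\nabla'U\in L^2(y_N^a\,dy)$ on a smaller cylinder. Tangential derivatives of $(v,Q)$ solve the same system, so we can iterate. We find that $f_j(t)=\|U(\cdot,t)\|_{H^j(\{|y'|<1/4\})}$ satisfies
\begin{equation}\label{tang}
\int_0^{1/4}t^af_j(t)^2\,dt\le C_j\qquad\text{for every }j\ge0 .
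\end{equation}

Put $\xi=Se_N$. Then $U$ is a linear function of $(\nabla'v,\xi)$, because
\[
\partial_Nv_N=-\dv'v',\qquad\partial_Nv'=\xi'-\nabla'v_N,\qquad Q=2\partial_Nv_N-\xi_N .
\]
In the normal variable we have
\begin{equation}\label{ode}
\partial_N\nabla'v=\nabla'\partial_Nv,\qquad\partial_N(y_N^a\xi)=-y_N^a\sum_{i<N}\partial_iSe_i .
\end{equation}
By \eqref{tang}, $y_N^a\xi$ has a trace on $\{y_N=0\}$. This trace is zero, since the test functions need not vanish there. Integrate the first equation in \eqref{ode} downwards, starting from a level in $(\frac18,\frac14)$ and averaging over that level. Integrate the second one upwards from $0$. For $0<t<\frac14$ we obtain
\begin{equation}\label{iter}
f_j(t)\le C_j\Big(1+\int_t^{1/4}f_{j+1}\,d\tau+t^{-a}\int_0^t\tau^af_{j+1}\,d\tau\Big).
\end{equation}
By \eqref{tang} and the Cauchy--Schwarz inequality, $f_j\le C_jt^{-a/2}$ for all $j$. If $f_j\le C_jt^{-\lambda}$ for all $j$, with a non-integer $\lambda\in(0,a+1)$, then \eqref{iter} gives $f_j\le C_j(1+t^{1-\lambda})$ for all $j$. Starting from a non-integer $\lambda\in[a/2,a+1)$, we find after finitely many steps that every $f_j$ is bounded. Then \eqref{ode} shows that $\xi/y_N$, $\partial_N\xi$ and $\partial_N\nabla'v$ are bounded. This proves both claims.
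\end{proof}

We also recall the interior Schauder estimate \cite{GM}. Let $\omega\in C^\gamma(\overline B_1)$ be positive, and let $(v,\Pi)\in H^1\times L^2$ solve $-\dv(2\omega Dv)+\nabla\Pi=\dv F+f$, $\dv v=g$ in $B_1$. Then
\begin{equation}\label{int}
\|(\nabla v,\Pi)\|_{C^\gamma(B_{1/2})}\le C\big(\|(\nabla v,\Pi)\|_{L^2(B_1)}+\|(F,g)\|_{C^\gamma(B_1)}+\|f\|_{L^p(B_1)}\big),
\end{equation}
where $C$ depends on $\inf\omega$ and $\|\omega\|_{C^\gamma}$. The next lemma is the main estimate of this section.

\begin{lemma}\label{lem:stokes}
Let $F,g\in C^\gamma(\overline\Omega)$ and $f\in L^p(\Omega)$. Suppose that $(v,Q)\in V\times L^2_w$ satisfies
\begin{equation}\label{stokes}
(S(U)+F,\nabla\phi)_w=(f,\phi)_w\quad\text{for all }\phi\in V,\qquad\dv v=g .
\end{equation}
Then $(S(U)+F)\nabla\ell=0$ on $\partial\Omega$, and
\[
\|U\|_{C^\gamma(\overline\Omega)}\le C\cF,\qquad\text{where }\ \cF=\|F\|_{C^\gamma}+\|g\|_{C^\gamma}+\|f\|_{L^p}+\|U\|_w .
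\]
\end{lemma}

\begin{proof}
\emph{Step 1: boundary points.} Fix $x_0\in\partial\Omega$, pass to the chart $\Phi$ at $x_0$, and put $\tilde U=(\nabla_yv,Q)$. For $r\le r_0$ and $\phi\in V_r$,
\[
\int y_N^a\big(S(\tilde U)+F(x_0)+\tilde F\big):\nabla\phi=\int y_N^a\tilde f\cdot\phi,\qquad\dv_yv=g(x_0)+\tilde g ,
\]
where $|\tilde F|+|\tilde g|\le Cr^\gamma(|\tilde U|+\cF)$ on $K_r$ and $\|\tilde f\|_{L^p}\le C\cF$.

Let $\mathcal C$ be the affine space of constant states $c=(G,q)$ such that
\[
\tr G=g(x_0),\qquad\big(G+G^T-qI+F(x_0)\big)e_N=0 .
\]
It contains an element of size at most $C\cF$. For $c\in\mathcal C$ and $\phi\in V_r$ we have $\int y_N^a(S(c)+F(x_0)):\nabla\phi=0$, since only tangential derivatives of $\phi$ occur. Put
\[
[\,\cdot\,]_r=r^{-(N+a)/2}\|\cdot\|_{L_r},\qquad\mathcal E(r)=\min_{c\in\mathcal C}\,[\tilde U-c]_r=[\tilde U-c_r]_r .
\]
Let $U_1$ be the solution of \eqref{flat} with $\Lambda(\phi)=\int y_N^a(\tilde f\cdot\phi-\tilde F:\nabla\phi)$ and divergence $\tilde g$. Since $1-N/p=\gamma$,
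\[
\Big|\int y_N^a\tilde f\cdot\phi\Big|\le Cr\|\tilde f\|_{L_r}\|\nabla\phi\|_{L_r}\le C\cF\,r^{\gamma+(N+a)/2}\|\nabla\phi\|_{L_r}.
\]
So \eqref{flatest} gives $[U_1]_r\le Cr^\gamma(\mathcal E(r)+|c_r|+\cF)$.

The remainder $U_2=\tilde U-c_r-U_1$ solves the homogeneous problem in $K_r$. By Lemma \ref{lem:flat}, rescaled, $c_r+U_2(0)\in\mathcal C$ and $|U_2-U_2(0)|\le C\tau[U_2]_r$ on $K_{\tau r}$ for $\tau\le\frac18$. Therefore
\[
\mathcal E(\tau r)\le C\tau\,\mathcal E(r)+C_\tau r^\gamma\big(\mathcal E(r)+|c_r|+\cF\big),\qquad|c_{\tau r}-c_r|\le C_\tau\mathcal E(r).
\]
Choose $\tau$ with $C\tau\le\tau^\gamma/4$, and then $r_0$ with $C_\tau r_0^\gamma\le\tau^\gamma/4$. Put $r_j=\tau^jr_0$, $\mathcal E_j=r_j^{-\gamma}\mathcal E(r_j)$ and $H_j=\cF+\max_{i\le j}|c_{r_i}|$. Then $\mathcal E_0+H_0\le C\cF$ and
\[
\mathcal E_{j+1}\le\tfrac12\mathcal E_j+CH_j,\qquad H_{j+1}\le H_j+Cr_j^\gamma\mathcal E_j .
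\]
The first inequality gives $\mathcal E_j\le CH_j$. The second then gives $H_j\le H_0\prod_i(1+Cr_i^\gamma)\le C\cF$. Hence $c_{r_j}$ converges to some $c(x_0)\in\mathcal C$. Back in the original variables,
\begin{equation}\label{camp}
|c(x_0)|\le C\cF,\qquad\int_{\Omega\cap B(x_0,r)}w\,|U-c(x_0)|^2\le C\cF^2r^{N+a+2\gamma}\quad\text{for all }r>0 .
\end{equation}
Comparing two boundary points, we get $|c(x_0)-c(x_1)|\le C\cF|x_0-x_1|^\gamma$.

\emph{Step 2: interior points.} Let $x\in\Omega$ and $r=\dist(x,\partial\Omega)=|x-x_0|$ with $x_0\in\partial\Omega$. Put $c=c(x_0)$ and $\Theta=S(c)+F(x_0)$, so that $\Theta\nabla\ell(x_0)=0$. In $B=B(x,r/2)$,
\[
-\dv\big(wS(U-c)\big)=\dv F_1+f_1 ,
\]
where
\[
F_1=w(F-F(x_0))+\ell^a(m-m(x_0))\Theta,\qquad f_1=wf+a\,m(x_0)\ell^{a-1}\Theta\nabla\ell .
\]
On $B$ the weight $w$ is comparable to $r^a$, and $[w]_{C^\gamma(B)}\le Cr^{a-\gamma}$. Also $|\Theta\nabla\ell|\le C\cF r^\gamma$. Hence
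\[
\|F_1\|_{L^\infty(B)}+r^\gamma[F_1]_{C^\gamma(B)}+r^\gamma\|f_1\|_{L^p(B)}\le C\cF r^{a+\gamma}.
\]
Divide the equation by $r^a$, rescale $B$ to the unit ball, and apply \eqref{int} and \eqref{camp}. The divergence datum is $g-g(x_0)$. We obtain
\[
\|U-c(x_0)\|_{L^\infty(B(x,r/4))}+r^\gamma[U]_{C^\gamma(B(x,r/4))}\le C\cF r^\gamma .
\]
Two points of $\Omega$ either lie in one such ball, or are both within a constant times their mutual distance from $\partial\Omega$. In the second case we use the H\"older continuity of $c(\cdot)$. This gives the estimate, and also $U=c$ on $\partial\Omega$.
\end{proof}

\begin{lemma}\label{lem:pert}
There is $\eta>0$ with the following properties. Let $\|X-\id\|_{C^{1,\gamma}}\le\eta$ and $A=\adj\nabla X$.

{\rm(1)} $X$ is bi-Lipschitz, $\dv_A:V\to L^2_w$ has a right inverse of norm at most $C$, and
\begin{equation}\label{kornA}
\|\phi\|_V\le C\big(\|D_A\phi\|_w+\|\phi\|_\rho\big).
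\end{equation}
The last term may be omitted if $\int\rho_0\phi=0$ and $\int\rho_0X\wedge\phi=0$.

{\rm(2)} Let $z\in V$, and let $(v,Q)\in V\times L^2_w$ satisfy \eqref{lag} with $z$ in place of $v_t$. Then $(2D_Av-QI)A^T\nabla\ell=0$ on $\partial\Omega$, and
\begin{equation}\label{schA}
\|v\|_{C^{1,\gamma}}+\|Q\|_{C^\gamma}\le C\big(\|z\|_\rho^{1-\theta}\|z\|_V^\theta+\|v\|_V\big).
\end{equation}
\end{lemma}

\begin{proof}
Part (1) is a small perturbation of Lemma \ref{lem:korn}. For (2), consider
\[
(v,\phi)_\rho+(S(U)+F,\nabla\phi)_w=(f,\phi)_w\quad\text{for all }\phi\in V,\qquad\dv v=g .
\]
By Lemma \ref{lem:korn}, this problem has a unique solution, and $\|v\|_V+\|Q\|_w\le C\|(F,g,f)\|_w$. Since $\|\rho_0v/w\|_{L^p}\le C\|v\|_V$, Lemma \ref{lem:stokes} gives
\[
\|v\|_{C^{1,\gamma}}+\|Q\|_{C^\gamma}\le C\big(\|(F,g)\|_{C^\gamma}+\|f\|_{L^p}\big).
\]
The given pair solves this problem with
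\[
f=\rho_0(v-z)/w,\qquad F=(2D_Av-QI)A^T-S(U),\qquad g=\tr(\nabla v\,(I-A)).
\]
Freeze $f$. The map $U\mapsto(F,g)$ is linear, with norm at most $C\eta$ both in $L^2_w$ and in $C^\gamma$. So for small $\eta$ the resulting fixed point problem is a contraction in $V\times L^2_w$ and in $C^{1,\gamma}\times C^\gamma$. The two fixed points coincide, and \eqref{schA} follows from \eqref{GN}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In Subsection 3.1 we discretize the problem in time and derive weighted estimates under an a priori assumption. In Subsection 3.2 we remove the assumption, pass to the limit and prove uniqueness. Throughout, $E=\|u_0\|_V$, and $C_E$ denotes a constant that may also depend on $E$, in a nondecreasing way. Under \eqref{mom}, Lemma \ref{lem:korn} gives $E\le C\epsilon$.

\subsection{A Priori Estimates}

Fix $0<h\le1$. Put $t_n=nh$ and $\partial_hf_n=(f_n-f_{n-1})/h$, and start from $v_0=u_0$ and $X_0=X_1=\id$. We write $A_n=\adj\nabla X_n$, and abbreviate $\nabla_{A_n}$, $D_{A_n}$, $\dv_{A_n}$ to $\nabla_n$, $D_n$, $\dv_n$.

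Step $n\ge1$ is called \emph{admissible} if $\|X_n-\id\|_{C^{1,\gamma}}\le\eta$. In that case, by Lemma \ref{lem:pert}(1), there is a unique $(v_n,Q_n)\in V\times L^2_w$ such that
\begin{equation}\label{scheme}
(z_n,\phi)_\rho+(S_n,\nabla_n\phi)_w=0\quad\text{for all }\phi\in V,\qquad\dv_nv_n=0 ,
\end{equation}
where $z_n=\partial_hv_n$ and $S_n=2D_nv_n-Q_nI$. We then set
\[
X_{n+1}=X_n+hv_n,\qquad M_n=\|v_n\|_{C^{1,\gamma}}+\|Q_n\|_{C^\gamma}.
\]

\begin{lemma}\label{lem:basic}
If steps $1,\dots,n$ are admissible, then
\begin{gather}
\|v_n\|_\rho\le\|u_0\|_\rho,\qquad\|Q_n\|_w\le C\big(\|z_n\|_\rho+\|v_n\|_V\big),\label{b0}\\
M_n\le C\big(\|z_n\|_\rho^{1-\theta}\|z_n\|_V^\theta+\|v_n\|_V\big),\label{bM}\\
\partial_h\|D_nv_n\|_w^2+\|z_n\|_\rho^2\le CM_n\|v_{n-1}\|_V^2 .\label{b1}
\end{gather}
If in addition \eqref{mom} holds, then
\begin{equation}\label{gap}
\|v_n\|_V\le C\|D_nv_n\|_w\le C\|z_n\|_\rho .
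\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{scheme} with $v_n$ gives
\begin{equation}\label{energy}
(z_n,v_n)_\rho+2\|D_nv_n\|_w^2=0 ,
\end{equation}
whence $\|v_n\|_\rho\le\|v_{n-1}\|_\rho$. A test function with $\dv_n\phi=Q_n$ gives the bound on $Q_n$. Estimate \eqref{bM} is \eqref{schA}.

Next, put $R_n=\nabla v_{n-1}\,\partial_hA_n$. Then $R_1=0$, $|R_n|\le C|\nabla v_{n-1}|^2$, and
\begin{equation}\label{prod}
\partial_h(\nabla_nv_n)=\nabla_nz_n+R_n .
\end{equation}
The left side is trace-free. So testing \eqref{scheme} with $z_n$ yields
\[
\|z_n\|_\rho^2+2\big(D_nv_n,\partial_h(D_nv_n)\big)_w=(S_n,R_n)_w ,
\]
which implies \eqref{b1}.

Finally, assume \eqref{mom}. Constant test functions give $\int\rho_0v_n=0$. If $W$ is a constant skew matrix, then $\nabla_n(WX_n)=(\det\nabla X_n)W$ is skew, while $S_n$ is symmetric. Hence $\int\rho_0X_n\wedge z_n=0$. Since $X_n-X_{n-1}$ is a multiple of $v_{n-1}$,
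\[
\int\rho_0X_n\wedge v_n=\int\rho_0X_n\wedge v_{n-1}=\int\rho_0X_{n-1}\wedge v_{n-1}=\dots=0 .
\]
Lemma \ref{lem:pert}(1) gives the first inequality in \eqref{gap}. The second then follows from \eqref{energy}.
\end{proof}

For the rest of this subsection we fix $J\ge1$, put $T=t_{J+1}$, and assume that
\begin{equation}\label{boot}
\text{steps }1,\dots,J\text{ are admissible and}\quad\sum_{n=1}^JhM_n\le\eta .
\end{equation}
Then step $J+1$ is admissible as well. We treat two cases together:
\begin{itemize}
\item[(L)] $T\le1$ and $\sigma=0$;
\item[(G)] \eqref{mom} holds, $T$ is arbitrary, and $\sigma\in(0,\frac14]$ is a small constant fixed below.
\end{itemize}
We write $e_n=e^{2\sigma t_n}$. Sums run over $1\le n\le J$ unless indicated otherwise.

\begin{lemma}\label{lem:first}
If $\eta$ is small enough, then \eqref{boot} implies
\begin{equation}\label{first}
\max_{0\le n\le J}e_n\|v_n\|_V^2+\sum he_n\big(\|z_n\|_\rho^2+\|v_n\|_V^2\big)\le CE^2 .
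\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{b1} by $e_{n-1}$, and note that $e_n\le2e_{n-1}$ and $\partial_he_n\le2\sigma e_n$. In case (G) we fix $\sigma$ so small that \eqref{gap} gives $2\sigma\|D_nv_n\|_w^2\le\frac14\|z_n\|_\rho^2$. In both cases we obtain
\[
\partial_h\big(e_n\|D_nv_n\|_w^2\big)+\tfrac14e_n\|z_n\|_\rho^2\le CM_ne_{n-1}\|v_{n-1}\|_V^2 .
\]
Summing and using \eqref{boot},
\[
\max_ne_n\|D_nv_n\|_w^2+\sum he_n\|z_n\|_\rho^2\le CE^2+C\eta\max_ne_n\|v_n\|_V^2 .
\]
In case (L), \eqref{kornA} and \eqref{b0} give $\|v_n\|_V\le C(\|D_nv_n\|_w+E)$. In case (G) we have \eqref{gap}. So the last term is absorbed for small $\eta$. The bound on $\sum he_n\|v_n\|_V^2$ follows from $T\le1$ in case (L), and from \eqref{gap} in case (G).
\end{proof}

The next estimate carries the weight
\[
\varphi_n=\omega_ne_n,\qquad\omega_n=\min\{t_n,\ T-t_n,\ 1\}.
\]
It vanishes at $t=0$, since $u_0$ lies only in $V$. It also vanishes at $t=T$, since the pressure produces a term that we control only after summation in time.

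\begin{lemma}\label{lem:second}
Under \eqref{boot},
\begin{equation}\label{second}
\sum h\varphi_n\big(\|z_n\|_V^2+M_n^2\big)\le C_EE^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $2\le n\le J$. Applying $\partial_h$ to \eqref{scheme}, we get
\[
(\partial_hz_n,\phi)_\rho+(\partial_hS_n,\nabla_n\phi)_w+(S_{n-1},\nabla\phi\,\partial_hA_n)_w=0 .
\]
Put $g_n=\tr R_n$. By \eqref{prod},
\[
\partial_hS_n=2D_nz_n+R_n+R_n^T-\partial_hQ_n\,I,\qquad\dv_nz_n=-g_n .
\]
Take $\phi=z_n$ and use $\|v_{n-1}\|_V\le CE$. This gives
\begin{equation}\label{s1}
\tfrac12\partial_h\|z_n\|_\rho^2+2\|D_nz_n\|_w^2+(\partial_hQ_n,g_n)_w\le CEM_{n-1}\|z_n\|_V .
\end{equation}
We move the difference off the pressure by the identity
\begin{equation}\label{s2}
(\partial_hQ_n,g_n)_w=\partial_h(Q_n,g_{n+1})_w-(Q_n,\partial_hg_{n+1})_w .
\end{equation}
The map $\adj$ is a polynomial of degree at most two. Hence for $n\ge1$, $g_{n+1}$ is a quadratic form in $\nabla v_n$ whose coefficients are affine in $\nabla X_n+\nabla X_{n+1}$. With $N_n=|\nabla v_n|+|\nabla v_{n-1}|$, it follows that
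\[
|g_{n+1}|\le C|\nabla v_n|^2,\qquad|\partial_hg_{n+1}|\le C\big(N_n|\nabla z_n|+N_n^3\big)\quad(n\ge2).
\]
Therefore
\begin{equation}\label{s3}
|(Q_n,\partial_hg_{n+1})_w|\le CEM_n\|z_n\|_V+CE^2M_n(M_n+M_{n-1}).
\end{equation}

Define $\Psi_n=\frac12\|z_n\|_\rho^2+(Q_n,g_{n+1})_w$ for $1\le n\le J$. From \eqref{s1}--\eqref{s3} and \eqref{kornA}, there is $c>0$ such that
\begin{equation}\label{s4}
\partial_h\Psi_n+c\|z_n\|_V^2\le C\|z_n\|_\rho^2+CE^2(M_n^2+M_{n-1}^2),\qquad2\le n\le J .
\end{equation}
Since $|\Psi_n|\le\frac12\|z_n\|_\rho^2+CM_n\|v_n\|_V^2$, \eqref{boot} and \eqref{first} give $\sum he_n|\Psi_n|\le CE^2$. Moreover $\varphi_{J+1}=0$, $\varphi_2\le Ch$ and $|\varphi_{n+1}-\varphi_n|\le Che_n$. Hence
\[
\Big|\sum_{n=2}^Jh\varphi_n\partial_h\Psi_n\Big|=\Big|\varphi_2\Psi_1+\sum_{n=2}^J(\varphi_{n+1}-\varphi_n)\Psi_n\Big|\le CE^2 .
\]
For the first step, $h\varphi_1\|z_1\|_V^2\le e_1\|v_1-v_0\|_V^2\le CE^2$.

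Now multiply \eqref{s4} by $h\varphi_n$ and sum. Since $\varphi_n\le4\varphi_{n-1}$ for $2\le n\le J$,
\[
\sum h\varphi_n\|z_n\|_V^2\le CE^2+CE^2\sum h\varphi_nM_n^2 .
\]
Because $\theta<1$, \eqref{bM} and Young's inequality give
\[
CE^2M_n^2\le\tfrac12\|z_n\|_V^2+C_E\big(\|z_n\|_\rho^2+\|v_n\|_V^2\big).
\]
Together with \eqref{first}, this bounds $\sum h\varphi_n\|z_n\|_V^2$ by $C_EE^2$. The bound on $M_n$ follows from \eqref{bM}.
\end{proof}

\begin{lemma}\label{lem:lip}
Under \eqref{boot},
\begin{equation}\label{lip}
\sum he^{\sigma t_n/2}M_n\le
\begin{cases}C_EE\,T^{(1-\theta)/2}&\text{in case {\rm(L)}},\\ C_EE&\text{in case {\rm(G)}}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $I=\sum he^{-\sigma t_n}\omega_n^{-\theta}$. Since $\theta<1$, we have $I\le CT^{1-\theta}$ in case (L) and $I\le C$ in case (G). By \eqref{bM} and H\"older's inequality, the left side of \eqref{lip} is at most
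\[
CI^{1/2}\Big[\Big(\sum he_n\|z_n\|_\rho^2\Big)^{\frac{1-\theta}2}\Big(\sum h\varphi_n\|z_n\|_V^2\Big)^{\frac\theta2}+\Big(\sum he_n\|v_n\|_V^2\Big)^{\frac12}\Big].
\]
Lemmas \ref{lem:first} and \ref{lem:second} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: removing the a priori assumption.} For part (1), choose $T_*\le\frac12$ so that the first bound in \eqref{lip} is at most $\eta/2$ whenever $T\le2T_*$. For part (2), choose $\epsilon_0$ so that $E\le1$ and the second bound is at most $\eta/2$.

We prove \eqref{boot} by induction on $J$, for small $h$. In part (1) the induction runs as long as $t_J\le2T_*$, and in part (2) it runs for all $J$. For $J=0$ there is nothing to prove. Suppose that \eqref{boot} holds for $J=n-1$. Then step $n$ is admissible, $\|v_{n-1}\|_V\le CE$, and $\sum_{j<n}hM_j\le\eta/2$ by Lemma \ref{lem:lip}.

Put $\mathcal S^2=\|v_n\|_V^2+h\|z_n\|_\rho^2$. By \eqref{b1}, \eqref{b0} and \eqref{kornA},
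\[
\mathcal S^2\le CE^2(1+hM_n).
\]
Since $hz_n=v_n-v_{n-1}$, \eqref{bM} gives
\[
hM_n\le Ch^{(1-\theta)/2}(\mathcal S+E).
\]
Hence $\mathcal S\le C_E$ and $hM_n\le C_Eh^{(1-\theta)/2}$. This is at most $\eta/2$ once $h$ is small in terms of $E$. So \eqref{boot} holds for $J=n$.

\emph{Step 2: passage to the limit.} Let $(\bar v^h,\bar Q^h,\bar X^h)$ equal $(v_n,Q_n,X_n)$ on $(t_{n-1},t_n]$, and let $v^h$ be the piecewise linear interpolant of the $v_n$. We work on $[0,T_*]$ in part (1), with the largest $J$ such that $t_{J+1}\le2T_*$. In part (2) we work on $[0,\infty)$ and let $J\to\infty$. In either case $\omega_n\ge\frac12\min\{t_n,1\}$ on the interval considered.

By \eqref{first} and \eqref{b0}, along a subsequence and on bounded time intervals,
\[
\bar v^h\rightharpoonup v\ \text{ in }L^2(V),\qquad v^h_t\rightharpoonup v_t\ \text{ in }L^2(L^2_\rho),\qquad\bar Q^h\rightharpoonup Q\ \text{ in }L^2(L^2_w),
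\]
and $v(0)=u_0$. The limits of $v^h$ and $\bar v^h$ agree, since their difference is $O(h)$ in $L^2(L^2_\rho)$.

The maps $\bar X^h(t)$ stay within $\eta$ of the identity in $C^{1,\gamma}$, and $\|\bar X^h(t)-\bar X^h(s)\|_V\le CE(|t-s|+h)$. The embedding $C^{1,\gamma}\subset C^1$ is compact. So $\bar X^h$ converges in $C^1(\overline\Omega)$, locally uniformly in time, and its limit is $X=\id+\int_0^tv\,ds$.

Thus the coefficients in \eqref{scheme} converge uniformly, and we obtain \eqref{lag}. The bounds \eqref{first}, \eqref{second} and \eqref{lip} pass to the limit by lower semicontinuity. This gives a regular solution with the estimates stated in the theorem. With $M=\|v\|_{C^{1,\gamma}}+\|Q\|_{C^\gamma}$, it also gives
\begin{equation}\label{tM}
\|X(t)-\id\|_{C^{1,\gamma}}\le\eta,\qquad\int\min\{t,1\}\big(M^2+\|v_t\|_V^2\big)\,dt<\infty .
\end{equation}
The function $\ell\circ X^{-1}$ is a $C^{1,\gamma}$ defining function of $\Omega_t$, uniformly in $t$. This proves the statements on $\partial\Omega_t$ and $\rho$. The boundary condition follows from Lemma \ref{lem:pert}(2) with $z=v_t$, because $A^T\nabla\ell$ is normal to $\partial\Omega_t$.

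\emph{Step 3: uniqueness.} Let $(v',Q')$ be another regular solution, with flow $X'$ and $A'=\adj\nabla X'$. Suppose that $v'=v$ on $[0,t_0]$ for some $t_0\ge0$. It is enough to show that $v'=v$ on $\mathcal I=[t_0,t_0+\tau]$ for some small $\tau>0$, since the pressure is then determined by Lemma \ref{lem:pert}(1). In this step $C$ may depend on both solutions, time norms are taken over $\mathcal I$, and $o(1)$ refers to $\tau\to0$.

For small $\tau$ we have $\|\nabla X'-I\|_{L^\infty}\le2\eta$ on $\mathcal I$. We may assume that $\eta$ was chosen so small that this suffices for \eqref{kornA} and for the Neumann series below. Put
\[
\tilde v=v'-v,\qquad B=A'-A,\qquad\cN=\|\tilde v\|_{L^2(V)} .
\]
Then $\|\nabla X'-\nabla X\|_w+\|B\|_w\le C(t-t_0)^{1/2}\cN$, and $\|B_t\|_w\le C(\|\tilde v\|_V+M\|\nabla X'-\nabla X\|_w)$. By \eqref{tM},
\begin{equation}\label{u1}
\big\|M\|B\|_w\big\|_{L^2}=o(1)\cN,\qquad\big\|\|B\|_w\|v_t\|_V\big\|_{L^2}+\|B_t\|_{L^2(L^2_w)}\le C\cN .
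\end{equation}

By Piola's identity, $\dv_A\phi=\dv(A\phi)$, and likewise for $A'$. Hence $\dv_{A'}\tilde v=-\tr(\nabla v\,B)=-\dv(Bv)$. Define a corrector $\psi$ by
\begin{equation}\label{psi}
\psi=-\cB\dv\big(Bv+(A'-I)\psi\big)=-\cB\big(\tr(\nabla v\,B)+\tr(\nabla\psi\,(A'-I))\big).
\end{equation}
By Lemma \ref{lem:korn}(2), this has a unique solution in $V$. It satisfies $\dv_{A'}\psi=\dv_{A'}\tilde v$ and $\|\psi\|_V\le CM\|B\|_w$. Thus
\begin{equation}\label{u2}
\|\psi\|_{L^2(V)}=o(1)\cN .
\end{equation}

To estimate $\psi_t$, let $\|f\|_Y=\|\ell^{(2b+a)/4}f\|_{L^{4/3}}$. H\"older's inequality gives
\[
\|fg\|_Y\le C\|f\|_w\|g\|_Z,\qquad|(f,g)_\rho|\le C\|f\|_Y\|g\|_Z .
\]
By \eqref{Bdiv}, $\cB\dv$ is bounded on $Y$, so \eqref{psi} is also solved by a Neumann series in $Y$. Now $A'\in W^{1,1}(\mathcal I;L^\infty)$, and $Bv\in H^1(\mathcal I;Y)$ vanishes at $t_0$. Hence $\psi$ is absolutely continuous in $Y$, with $\psi(t_0)=0$. Differentiating \eqref{psi},
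\[
\|\psi_t\|_Y\le C\big(\|B_t\|_w\|v\|_V+\|B\|_w\|v_t\|_V+\|v'\|_V\|\psi\|_V\big).
\]
By \eqref{u1} and \eqref{u2}, $\|\psi_t\|_{L^2(Y)}\le C\cN$.

The field $\phi=\tilde v-\psi$ lies in $L^2(V)$, has $\phi_t\in L^2(V^*)$, and satisfies $\phi(t_0)=0$ and $\dv_{A'}\phi=0$. Use it as a test function in both equations and subtract. The pressure $Q'$ drops out, and $Q$ appears only through $\dv_A\phi=-\tr(\nabla\phi\,B)$. We obtain
\[
\frac12\frac d{dt}\|\phi\|_\rho^2+2\|D_{A'}\phi\|_w^2\le C\|\psi_t\|_Y\|\phi\|_Z+C\big(\|\psi\|_V+M\|B\|_w\big)\|\phi\|_V .
\]
Put $\mathcal K^2=\sup_{\mathcal I}\|\phi\|_\rho^2+\|\phi\|_{L^2(V)}^2$. By \eqref{GN}, $\|\phi\|_{L^2(Z)}\le C\tau^{(1-\theta)/2}\mathcal K$. Integrating in time and using \eqref{kornA}, \eqref{u1} and \eqref{u2}, we find
\[
\mathcal K^2\le C\tau\mathcal K^2+o(1)\cN\mathcal K .
\]
Hence $\mathcal K=o(1)\cN$, and $\cN\le\mathcal K+\|\psi\|_{L^2(V)}=o(1)\cN$. For small $\tau$ this forces $\cN=0$. The proof of Theorem \ref{thm:main} is complete. \qed

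\begin{thebibliography}{99}

\bibitem{ADL} G. Acosta, R. G. Dur\'an, A. L. Lombardi, Weighted Poincar\'e and Korn inequalities for H\"older $\alpha$ domains, Math. Methods Appl. Sci. 29 (2006), 387--400.

\bibitem{Bo} M. E. Bogovskii, Solution of the first boundary value problem for the equation of continuity of an incompressible medium, Dokl. Akad. Nauk SSSR 248 (1979), 1037--1040.

\bibitem{CZZ} G.-Q. G. Chen, J. Zhang, S. Zhu, Global regular solutions of the compressible Navier--Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.

\bibitem{CK} Y. Cho, H. Kim, Unique solvability for the density-dependent Navier--Stokes equations, Nonlinear Anal. 59 (2004), 465--489.

\bibitem{CHW} W. Craig, X. Huang, Y. Wang, Global wellposedness for the 3D inhomogeneous incompressible Navier--Stokes equations, J. Math. Fluid Mech. 15 (2013), 747--758.

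\bibitem{DM1} R. Danchin, P. B. Mucha, The incompressible Navier--Stokes equations in vacuum, Comm. Pure Appl. Math. 72 (2019), 1351--1385.

\bibitem{DM2} R. Danchin, P. B. Mucha, Compressible Navier--Stokes equations with ripped density, Comm. Pure Appl. Math. 76 (2023); arXiv:1903.09396.

\bibitem{De} B. Desjardins, Regularity results for two-dimensional flows of multiphase viscous fluids, Arch. Ration. Mech. Anal. 137 (1997), 135--158.

\bibitem{DP} H. Dong, T. Phan, Regularity for parabolic equations with singular or degenerate coefficients, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{FLW} X. Fan, B. Lv, X. Wang, Hardy space and exponential decay of inhomogeneous Navier--Stokes system in the 2D global domain, arXiv:2610.04884.

\bibitem{GM} M. Giaquinta, G. Modica, Non linear systems of the type of the stationary Navier--Stokes system, J. Reine Angew. Math. 330 (1982), 173--214.

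\bibitem{GR} V. Girault, P.-A. Raviart, Finite Element Methods for Navier--Stokes Equations, Springer, 1986.

\bibitem{HLW} E. Hairer, C. Lubich, G. Wanner, Geometric Numerical Integration, 2nd ed., Springer, 2006.

\bibitem{HLL} C. He, J. Li, B. L\"u, On the Cauchy problem of 3D nonhomogeneous Navier--Stokes equations with density-dependent viscosity and vacuum, arXiv:1709.05608.

\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{HLZ} X. Huang, J. Li, R. Zhang, Global large strong solution of the 3D inhomogeneous Navier--Stokes equations with density-dependent viscosity, preprint, 2024.

\bibitem{HW} X. Huang, Y. Wang, Global solvability of 3D inhomogeneous Navier--Stokes equations with density-dependent viscosity, arXiv:1501.00227.

\bibitem{Ka} A. V. Kazhikhov, Solvability of the initial-boundary value problem for the equations of motion of an inhomogeneous viscous incompressible fluid, Dokl. Akad. Nauk SSSR 216 (1974), 1008--1010.

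\bibitem{LS} O. A. Ladyzhenskaya, V. A. Solonnikov, Unique solvability of an initial and boundary value problem for viscous incompressible nonhomogeneous fluids, J. Soviet Math. 9 (1978), 697--749.

\bibitem{LWX} H.-L. Li, Y. Wang, Z. Xin, Well-posedness of classical solutions to the vacuum free boundary problem of the viscous Saint-Venant system for shallow waters, preprint, 2022.

\bibitem{LZ} X. Liao, R. Zimmermann, Global-in-time well-posedness for the two-dimensional incompressible Navier--Stokes equations with freely transported viscosity coefficient, arXiv:2409.06517.

\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models, Oxford University Press, 1996.

\bibitem{NW} D. Niu, L. Wang, On the global well-posedness of 3D inhomogeneous incompressible Navier--Stokes system with density-dependent viscosity, arXiv:2401.09850.

\bibitem{PW} Y. Peng, H. Wang, On regularity and stability results of global weak solutions to two-dimensional Navier--Stokes equations with density-dependent viscosity and vacuum, arXiv:2611.12759.

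\bibitem{Sh} Y. Shibata, On some free boundary problem of the Navier--Stokes equations in the maximal $L_p$--$L_q$ regularity class, J. Differential Equations 258 (2015), 4127--4155.

\bibitem{Si} J. Simon, Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure, SIAM J. Math. Anal. 21 (1990), 1093--1117.

\bibitem{STV} Y. Sire, S. Terracini, S. Vita, Liouville type theorems and regularity of solutions to degenerate or singular problems part I: even solutions, Comm. Partial Differential Equations 46 (2021), 310--361.

\bibitem{Sm} K. T. Smith, Formulas to represent functions by their derivatives, Math. Ann. 188 (1970), 53--77.

\bibitem{So} V. A. Solonnikov, On the transient motion of an isolated volume of viscous incompressible fluid, Math. USSR-Izv. 31 (1988), 381--405.

\bibitem{XZ} Z. Xin, S. Zhu, Global well-posedness of regular solutions to the three-dimensional isentropic compressible Navier--Stokes equations with degenerate viscosities and vacuum, arXiv:1806.02383.

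\bibitem{Zh} J. Zhang, Global well-posedness for the incompressible Navier--Stokes equations with density-dependent viscosity coefficient, J. Differential Equations 259 (2015), 1722--1742.

\end{thebibliography}

\end{document}
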